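\documentclass[10pt,twoside]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Skew}{\operatorname{Skew}}
\newcommand{\Tor}{\operatorname{Tor}}

\title[Homology of symplectic groups]{A short proof of stability for the third homology of symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the stability theorem of Sarwar and Schlichting for the third integral homology of symplectic groups over commutative local rings with infinite residue field.
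The argument is the same in all degrees, and so it also recovers Schlichting's stability range of slope $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of homology stability for symplectic groups over local rings with infinite residue field.

Let $R$ be a commutative ring. Equip $R^{2n}$ with the alternating form for which the standard basis $e_1,\dots,e_{2n}$ is symplectic, that is, $R^{2n}$ is the orthogonal sum of the planes $Re_{2i-1}\oplus Re_{2i}$, and $\langle e_{2i-1},e_{2i}\rangle=1$.
Its group of isometries is $\Sp_{2n}(R)$.
We identify $\Sp_{2n-2}(R)$ with the subgroup fixing $e_1$ and $e_2$, and following \cite{SS} we write $\Sp_{2n-1}(R)$ for the subgroup fixing $e_1$.
Homology has integer coefficients when no others are shown.
Our goal is the main theorem of Sarwar and Schlichting \cite[Theorem 1.1]{SS}, which settled a question from \cite[Remark 9.6]{HW}.

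\begin{theorem}
\label{thm:introH3}
If $R$ is a commutative local ring with infinite residue field, then the stabilisation map $H_3(\Sp_{2k}(R))\to H_3(\Sp_{2k+2}(R))$ is surjective for $k=1$ and bijective for $k\geq 2$:
$$H_3(\Sp_2(R)) \twoheadrightarrow H_3(\Sp_4(R)) \stackrel{\cong}{\longrightarrow} H_3(\Sp_6(R)) \stackrel{\cong}{\longrightarrow} \cdots$$
\end{theorem}

Nothing in our argument is special to degree $3$.
Theorem \ref{thm:introH3} is the case $p=3$, $n=k+1$ of the next statement, which is proved as Theorem \ref{thm:stability} below.

\begin{theorem}
\label{thm:introAll}
Let $R$ be a commutative local ring with infinite residue field, and let $n\geq 1$. Then the two maps
$$H_p(\Sp_{2n-2}(R))\to H_p(\Sp_{2n}(R)),\qquad H_p(\Sp_{2n-1}(R))\to H_p(\Sp_{2n}(R))$$
are surjective for $p\leq 2n-1$ and bijective for $p\leq 2n-2$.
\end{theorem}

This also contains the version of Theorem \ref{thm:introH3} with groups of odd rank \cite[Theorem 8.3]{SS} and the range in higher degrees \cite[Theorem 1.3]{SS}.
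The range in Theorem \ref{thm:introAll} is due to Schlichting \cite[Theorem 1.1]{Sch22}; only the proof is new.
Ranges of slope $1$ had been found by Mirzaii \cite{Mir} and, over fields, by Essert \cite{Ess} and Sprehn--Wahl \cite{SW}.
For more general rings, see Sierra--Wahl \cite{SiW}.
\vspace{1ex}

We know of two earlier proofs of Theorem \ref{thm:introH3}.
Both study the action of $\Sp_{2n}(R)$ on the complex of non-degenerate unimodular sequences introduced in \cite{SS}.
The difficulty lies with sequences of odd length.
Their stabilisers contain a Heisenberg group, but not the torus that would kill its homology.
In \cite[\S\S5--6 and Appendix A]{SS} this is overcome in degree $3$ by expressing a differential in terms of Pfaffians and then showing, through a long chain of relations, that it is surjective.
In \cite{Sch22} it is overcome in all degrees by a theory of quasi-linear modules over the multiplicative monoid of $R$ and a Limit Theorem for such modules.

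We use essentially the same complex, and replace both arguments by one observation, Proposition \ref{prop:key}.
A sequence $v$ of length $2k+1$ spans a module with a radical of rank one.
A torus that scales this radical moves $v$.
But every \emph{proper} face of $v$ is fixed by such a torus, and only proper faces occur in the boundary $dv$.
It follows that the homology classes carried by $dv$ do not change when $v$ is projected along the radical into $R^{2k}$.
After that, stability is a diagram chase, with no differential to compute and no induction on $n$.

The other ingredients are known in substance.
Section \ref{sec:complex} adapts \cite[\S2]{SS}, and the even case of Proposition \ref{prop:exact} is the argument of \cite[\S4]{SS}.
Lemma \ref{lem:centre} is a form of the ``centre kills'' argument of Nesterenko--Suslin \cite{NS}.
The element $s$ in its proof comes from \cite[\S2]{Sch17}, and the version for Heisenberg groups from \cite[Appendix D]{Sch21}; it is applied in \cite[\S7]{SS} to compare $\Sp_{2n-2}$ with $\Sp_{2n-1}$.
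We prove all of these here.
Apart from standard homological algebra \cite{Br}, we quote only the fact that over a local ring a free module of finite rank with a nonsingular alternating form has a symplectic basis \cite[Chapter I, Corollary 3.5]{MH}.
\vspace{1ex}

From now on, $R$ is a commutative local ring with infinite residue field $F$, and we abbreviate $\Sp_m(R)$ to $\Sp_m$.
For $j\leq 2n$, we denote by $R^j\subset R^{2n}$ the span of $e_1,\dots,e_j$.

\section{The complex of labelled non-degenerate sequences}
\label{sec:complex}

A {\em sequence of length $q$} will mean a family $v=(v_i)_{i\in I}$ indexed by a set $I\subset\N$ of $q$ elements, called its {\em labels}.
For $J\subset I$ we write $v_J$ for the subfamily indexed by $J$.
The {\em Gram matrix} of a sequence in $R^{2n}$ is $\Gamma(v)=(\langle v_i,v_j\rangle)_{i,j\in I}$.

\begin{definition}
Let $n,q\geq 0$. A sequence $v$ in $R^{2n}$ is {\em non-degenerate} if, for every set $J$ of at most $2n$ of its labels, $v_J$ is linearly independent in $F^{2n}$ and, when $|J|$ is even, $\Gamma(v_J)$ is invertible.
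The set of non-degenerate sequences of length $q$ is denoted $U_q(R^{2n})$.

We denote by $\Skew_q^+$ the set of alternating matrices $A=(a_{ij})_{i,j\in I}$ over $R$, with $I\subset \N$ any set of $q$ elements, such that the submatrix $A_J=(a_{ij})_{i,j\in J}$ is invertible for every $J\subset I$ of even cardinality.
\end{definition}

The free abelian groups
$$C_q(R^{2n})=\Z[U_q(R^{2n})],\qquad S_q=\Z[\Skew_q^+]$$
form chain complexes with $d=\sum_{i=1}^q(-1)^{i+1}d_i$, where $d_i$ deletes the $i$-th smallest label and leaves the other labels unchanged.
Both complexes are $\Z$ in degree $0$.
Note that $C_q(R^{2k})\subset C_q(R^{2n})$ for $q\leq 2k\leq 2n$.

\begin{lemma}
\label{lem:acyclic}
The complexes $C_*(R^{2n})$ and $S_*$ are acyclic.
Moreover, $Q\otimes S_*$ is acyclic for every abelian group $Q$.
\end{lemma}

\begin{proof}
Let $B$ be an alternating matrix of odd size over $F$ whose principal submatrices of even size are invertible.
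Then $B$ has corank $1$; let $u$ span its kernel.
We claim that
\begin{equation}
\label{eqn:border}
\left(\begin{smallmatrix}B&y\\ -{}^t y&0\end{smallmatrix}\right)\ \text{ is invertible whenever }\ {}^tu\,y\neq 0.
\end{equation}
Indeed, suppose that $Bz+cy=0$ and ${}^ty\,z=0$.
Multiplying the first equation by ${}^tu$ gives $c=0$. So $z\in Fu$, and the second equation gives $z=0$.

Let $\xi$ be a cycle of degree $q$ in one of the two complexes, and let $\ell$ be larger than all labels occurring in $\xi$.

In the case of $S_*$, take $y=(y_i)_{i<\ell}$ with $y_i\in R$.
For a matrix $A$ with labels less than $\ell$, let $A*y$ be its alternating extension with new label $\ell$ and new entries $a_{i\ell}=y_i$.
Apply (\ref{eqn:border}) to the reductions of the $A_J$ with $|J|$ odd.
It shows that $A*y\in\Skew^+_{q+1}$ for all $A$ occurring in $\xi$, provided the reduction of $y$ avoids finitely many hyperplanes.

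In the case of $C_*(R^{2n})$, take $y\in R^{2n}$, and let $v*y$ be the sequence $v$ extended by $v_\ell=y$.
For $v*y$ to be non-degenerate, it suffices that the following hold over $F$ for each set $J$ of fewer than $2n$ labels of $v$.
If $|J|$ is even, then $y$ is outside the span of $v_J$.
If $|J|$ is odd, then $\langle \sum_{i\in J} u_iv_i,y\rangle\neq 0$, where $u$ spans the kernel of $\Gamma(v_J)$.
Since $\sum u_iv_i\neq0$, the reduction of $y$ again has to avoid only finitely many proper subspaces.

As $F$ is infinite, a suitable $y$ exists in both cases.
Then
$$d(\xi*y)=(d\xi)*y+(-1)^q\xi=(-1)^q\xi,$$
and $\xi$ is a boundary.
The last assertion holds because a bounded below acyclic complex of free abelian groups is contractible.
\end{proof}

\begin{remark}
In \cite{SS} the index set is always $\{1,\dots,q\}$.
We use labels so that the entries of the column $y$ are attached to labels and not to positions.
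This is what makes $A\mapsto A*y$ commute with the face maps.
\end{remark}

\begin{lemma}
\label{lem:gram}
For $0\leq q\leq 2n+1$, the Gram matrix induces a bijection
$$\Sp_{2n}\backslash U_q(R^{2n})\stackrel{\cong}{\longrightarrow}\Skew_q^+.$$
For $q\leq 2n$, every orbit contains a basis of $R^q$.
\end{lemma}

\begin{proof}
Let $A\in\Skew_q^+$.
If $q=2k$, then the form defined by $A$ has a symplectic basis, so $A=\Gamma(v)$ for a basis $v$ of $R^{2k}$.
Any other sequence $w$ with Gram matrix $A$ is a basis of a nonsingular submodule.
The isometry $w_i\mapsto v_i$ extends to $R^{2n}$, since both orthogonal complements have symplectic bases.

If $q=2k+1$, then by the even case we may take the first $2k$ vectors to be a fixed basis of $R^{2k}$ with the prescribed Gram matrix.
Write the last vector as $x+y$ with $x\in R^{2k}$ and $y\perp R^{2k}$.
There is exactly one $x$ for which the Gram matrix is $A$.
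If $k=n$, then $y=0$, and the sequence is non-degenerate because any $2n$ of its vectors have invertible Gram matrix and so form a basis.
If $k<n$, then the sequence is non-degenerate precisely when $y$ is unimodular.
Such a $y$ is the first vector of a symplectic basis of $(R^{2k})^\perp$, so an isometry fixing $R^{2k}$ takes it to $e_{2k+1}$.
\end{proof}

\section{Homology with coefficients in the complex}

For the rest of the paper fix $n\geq 1$, and put
$$G=\Sp_{2n},\qquad C_q=C_q(R^{2n}),\qquad Z_q=\ker(d:C_q\to C_{q-1}).$$
In particular, $Z_0=C_0=\Z$.
By Lemma \ref{lem:acyclic}, for $q\geq 1$ the sequence of $G$-modules $0\to Z_q\to C_q\stackrel{d}{\to} Z_{q-1}\to 0$ is exact.
Its long exact sequence is
\begin{equation}
\label{eqn:les}
\cdots\to H_p(G;Z_q)\stackrel{\iota}{\to}H_p(G;C_q)\stackrel{\delta}{\to}H_p(G;Z_{q-1})\to H_{p-1}(G;Z_q)\stackrel{\iota}{\to}\cdots
\end{equation}
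The map $d_*:H_p(G;C_q)\to H_p(G;C_{q-1})$ is the composite $\iota\delta$, and therefore $\delta d_*=0$.

For $0\leq j\leq 2n$, let $G_j\cong\Sp_{2n-j}$ be the subgroup of $G$ fixing $R^j$ pointwise.
We write $\eps$ for any map on homology induced by an inclusion between these groups.
For $k<n$, the group $G_{2k+1}$ acts on $(R^{2k+1})^\perp/Re_{2k+1}\cong(R^{2k+2})^\perp$.
This defines a retraction
$$\rho:G_{2k+1}\to G_{2k+2}.$$

Let $c$ be an element of a $G$-module $M$ which is fixed by a subgroup $K\subset G$.
For $\alpha\in H_p(K)$, we denote by $[\alpha,c]\in H_p(G;M)$ the image of $\alpha$ under the map induced by $K\subset G$ and $\Z\to M$, $1\mapsto c$.
This symbol is additive in both variables, and $[\alpha,gc]=[\alpha,c]$ if $g\in G$ centralises $K$; see \cite[III.8]{Br}.

For each $A\in\Skew_q^+$ with $q\leq 2n$, choose a basis $v_A$ of $R^q$ with Gram matrix $A$.
Its stabiliser is $G_q$. So Lemma \ref{lem:gram} and Shapiro's lemma give an isomorphism
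\begin{equation}
\label{eqn:shapiro}
H_p(G_q)\otimes S_q\stackrel{\cong}{\longrightarrow}H_p(G;C_q),\qquad \alpha\otimes A\mapsto[\alpha,v_A].
\end{equation}

For $0\leq k\leq n$, the isometries of $R^{2k}$, extended by the identity, centralise $G_{2k}$.
Hence, by Lemma \ref{lem:gram} for $R^{2k}$, the following maps are well defined:
\begin{align*}
\sigma_k&:H_p(G_{2k})\otimes S_q\to H_p(G;C_q), & \alpha\otimes\Gamma(v)&\mapsto[\alpha,v]\qquad (q\leq 2k),\\
\tau_k&:H_p(G_{2k})\otimes S_{2k+1}\to H_p(G;Z_{2k}), & \alpha\otimes\Gamma(v)&\mapsto[\alpha,dv].
\end{align*}
Here $v$ runs through $U_q(R^{2k})$ and $U_{2k+1}(R^{2k})$, respectively.
In the second case $v$ is linearly dependent, but its faces belong to $U_{2k}(R^{2n})$.
We abbreviate $1\otimes d$ to $d$.

\begin{lemma}
\label{lem:sigma}
We have $d_*\sigma_k=\sigma_kd$ and $\iota\tau_k=\sigma_kd$.
The map $\sigma_k$ is bijective for $q=2k$ and injective for $q=2k-1$.
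\end{lemma}

\begin{proof}
The two formulas hold because $\Gamma$ commutes with the face maps.
For $q=2k$, the map $\sigma_k$ is (\ref{eqn:shapiro}).
For $q=2k-1$, it is (\ref{eqn:shapiro}) composed with $\eps\otimes 1$, and $\eps:H_p(G_{2k})\to H_p(G_{2k-1})$ is split by $\rho_*$.
\end{proof}

\section{Projecting along the radical}

In this section we show that, for $q=2k+1$, the map $\delta$ factors through $\tau_k$.
We begin with the ``centre kills'' lemma.

\begin{lemma}
\label{lem:centre}
Let $M$ be an $R$-module and $1\to R\to N\to M\to 1$ a central extension of groups.
Let $L$ be a group acting on $N$ and containing $R^*$ as a central subgroup.
Assume that each $t\in R^*$ preserves the extension, and acts by multiplication with $t^2$ on $R$ and with $t$ on $M$.
Then the inclusion $L\subset N\rtimes L$ induces an isomorphism on integral homology.
\end{lemma}

\begin{proof}
By the Hochschild--Serre spectral sequence, it suffices to show that $H_*(L;H_j(N))=0$ for each $j\geq 1$.
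Put $m=2j+1$.
Since $F$ is infinite, there are $a_1,\dots,a_m\in R$ such that $a_I=\sum_{i\in I}a_i$ is a unit for all non-empty $I\subset\{1,\dots,m\}$.
The element
$$s=-\sum_{I\neq\emptyset}(-1)^{|I|}\langle a_I\rangle$$
of the group ring $\Z[R^*]$ has augmentation $1$.
Central elements of $L$ act trivially on $H_*(L;H_j(N))$, so $s$ acts on it as the identity.
It therefore suffices to show that $s$ acts nilpotently on $H_j(N)$.

We first show that $s$ annihilates $H_j(M\times R)$.
Let $B=M^m\times R^{m\times m}$, and let $\pi_I$ be the endomorphism of $B$ which sets to zero every coordinate having an index outside $I$.
The map $(x,c)\mapsto(a_Ix,a_I^2c)$ is the composite
$$M\times R\longrightarrow B\stackrel{\pi_I}{\longrightarrow}B\longrightarrow M\times R,$$
where the first map is $(x,c)\mapsto\big((a_ix)_i,(a_ia_{i'}c)_{i,i'}\big)$ and the last one adds up coordinates.
As $\pi_\emptyset$ is trivial, we need only check that $\sum_I(-1)^{|I|}\pi_{I*}$ vanishes on $H_j(B)$, the sum being over all subsets $I$.
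By the Eilenberg--Zilber theorem, $H_*(B)$ is computed, naturally in the factors of $B$, by the tensor product of their normalised bar complexes.
A pure tensor of degree $j$ has at most $j$ factors of positive degree, and their indices form a set $J$ with $|J|\leq 2j<m$.
The map $\pi_I$ fixes this tensor if $J\subset I$ and kills it otherwise.
Since $\sum_{I\supset J}(-1)^{|I|}=0$, the claim follows.

Now consider the Hochschild--Serre spectral sequence of the central extension.
By the universal coefficient theorem, $E^2_{a,b}=H_a(M;H_b(R))$ is an extension of $\Tor(H_{a-1}(M),H_b(R))$ by $H_a(M)\otimes H_b(R)$.
For $a+b=j$, the K\"unneth theorem shows that these two $R^*$-modules are subquotients of $H_j(M\times R)$.
So $s^2$ annihilates $E^2_{a,b}$, and a power of $s$ annihilates $H_j(N)$.
\end{proof}

Let $0\leq k<n$.
The radical of the form on $R^{2k+1}$ is $Re_{2k+1}$, and we write $v\mapsto\bar v$ for the projection $R^{2k+1}\to R^{2k}$ along it.
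This projection preserves Gram matrices.
If $v\in U_{2k+1}(R^{2n})$ is a basis of $R^{2k+1}$, then any $2k$ vectors of $\bar v$ have invertible Gram matrix, and hence $\bar v\in U_{2k+1}(R^{2k})$.

\begin{proposition}
\label{prop:key}
Let $0\leq k<n$, and let $v\in U_{2k+1}(R^{2n})$ be a basis of $R^{2k+1}$.
Then for all $\alpha\in H_p(G_{2k+1})$ we have
$$[\alpha,dv]=[\rho_*\alpha,d\bar v]\quad\text{in } H_p(G;Z_{2k}).$$
In other words, $\delta[\alpha,v]=\tau_k\big(\eps\rho_*\alpha\otimes\Gamma(v)\big)$.
\end{proposition}

\begin{proof}
Put $e=e_{2k+1}$, $f=e_{2k+2}$ and $V=(Re\oplus Rf)^\perp$.
For $y\in V$ and $c\in R$, define $\nu(y,c)\in G$ by
$$e\mapsto e,\qquad x\mapsto x+\langle y,x\rangle e\quad(x\in V),\qquad f\mapsto f+y+ce.$$
These are precisely the isometries which fix $e$ and act trivially on $e^\perp/Re$.
They form a group $N$, in which $\nu(y,c)\nu(y',c')=\nu(y+y',c+c'+\langle y,y'\rangle)$.
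Let $L=R^*\times G_{2k+2}\subset G$, where $t\in R^*$ sends $e$ to $te$ and $f$ to $t^{-1}f$ and fixes $V$.
Then $L$ normalises $N$, and $t\,\nu(y,c)\,t^{-1}=\nu(ty,t^2c)$.
The group $P=N\rtimes L\subset G$ contains $G_{2k+1}$, and the projection $P\to L$ restricts to $\rho$ on this subgroup.
Moreover, $P$ preserves $R^{2k+1}$ and acts trivially on $R^{2k+1}/Re$.

Write $C'_q=C_q(R^{2k})$.
Let $D_q$ be the free abelian group on the sequences in $R^{2k+1}$ whose projection lies in $U_q(R^{2k})$.
Then $D_*$ is a complex of $P$-modules.
It is acyclic by the proof of Lemma \ref{lem:acyclic}, since a vector of $R^{2k}$ that can be appended to the projection of a sequence can be appended to the sequence itself.
We have $v\in D_{2k+1}$, and $D_q\subset C_q$ for $q\leq 2k$.
Inclusion and projection define maps of pairs
\begin{equation}
\label{eqn:retract}
(L,C'_*)\longrightarrow(P,D_*)\longrightarrow(L,C'_*)
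\end{equation}
whose composite is the identity. Here $L$ acts trivially on $C'_*$.

Let $q\leq 2k$ and $w\in U_q(R^{2k})$.
Since $w$ is part of a basis of $R^{2k}$, the values $\langle y,w_i\rangle$ can be prescribed arbitrarily.
So $N$ acts transitively on the sequences $(w_i+b_ie)_i$ which project to $w$.
Thus $U_q(R^{2k})$ is a set of representatives for the $P$-orbits on the basis of $D_q$.
The stabiliser of $w$ is $N_w\rtimes L$, where
$$N_w=\{\nu(y,c)\mid \langle y,w_i\rangle=0\text{ for all }i\}$$
is a central extension of a submodule of $V$ by $R$.
By Shapiro's lemma and Lemma \ref{lem:centre}, the map
$$H_*(L;C'_q)=\bigoplus_wH_*(L)\longrightarrow\bigoplus_wH_*(N_w\rtimes L)=H_*(P;D_q)$$
is an isomorphism for all $q\leq 2k$.

Let $Z'_q\subset C'_q$ and $Y_q\subset D_q$ be the modules of cycles, so that $Z'_0=C'_0$ and $Y_0=D_0$.
Both complexes are acyclic. So the Five Lemma and induction on $q$ show that $H_*(L;Z'_q)\to H_*(P;Y_q)$ is an isomorphism for $q\leq 2k$.
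By (\ref{eqn:retract}), projection induces its inverse.
Hence projection followed by inclusion is the identity of $H_p(P;Y_{2k})$.
This map sends $[\alpha,dv]$ to $[\rho_*\alpha,d\bar v]$, so the two classes agree in $H_p(P;Y_{2k})$.
Their images under $P\subset G$ and $Y_{2k}\subset Z_{2k}$ then agree as well.
\end{proof}

\section{Homology stability}

The next proposition takes the place of the analysis of higher differentials in \cite{SS} and \cite{Sch22}.

\begin{proposition}
\label{prop:exact}
Let $p\geq 0$ and $1\leq q\leq 2n$.
Then $\iota$ is injective on the image of $\delta:H_p(G;C_q)\to H_p(G;Z_{q-1})$.
\end{proposition}

\begin{proof}
Let $x\in H_p(G;C_q)$ satisfy $d_*x=\iota\delta x=0$. We must show that $\delta x=0$.

Suppose that $q=2k$.
By Lemma \ref{lem:sigma}, we have $x=\sigma_k(y)$ for some $y\in H_p(G_{2k})\otimes S_{2k}$ with $dy=0$.
By Lemma \ref{lem:acyclic}, we can write $y=dz$.
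Then $x=\sigma_k(dz)=\iota\tau_k(z)$, and so $\delta x=0$.

Suppose that $q=2k+1$, so that $k<n$.
By Proposition \ref{prop:key}, the classes $[\alpha,v_A]$ and $[\rho_*\alpha,v_A]=\sigma_{k+1}(\rho_*\alpha\otimes A)$ have the same image under $\delta$.
In view of (\ref{eqn:shapiro}), we may therefore assume that $x=\sigma_{k+1}(y)$ with $y\in H_p(G_{2k+2})\otimes S_{2k+1}$.
The same proposition gives
\begin{equation}
\label{eqn:factor}
\delta\sigma_{k+1}=\tau_k\circ(\eps\otimes 1)\quad\text{on } H_p(G_{2k+2})\otimes S_{2k+1}.
\end{equation}
Let $Q$ be the image of $\eps:H_p(G_{2k+2})\to H_p(G_{2k})$, and put $y'=(\eps\otimes1)y$.
This is an element of the subcomplex $Q\otimes S_*$ of $H_p(G_{2k})\otimes S_*$.
We have
$$\sigma_k(dy')=\iota\tau_k(y')=\iota\delta x=0,$$
and hence $dy'=0$ by Lemma \ref{lem:sigma}.
Since $Q\otimes S_*$ is acyclic, $y'=(\eps\otimes 1)dz$ for some $z\in H_p(G_{2k+2})\otimes S_{2k+2}$.
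Applying (\ref{eqn:factor}) to $y$ and to $dz$, we get
$$\delta x=\tau_k(y')=\delta\sigma_{k+1}(dz)=\delta d_*\sigma_{k+1}(z)=0.\qedhere$$
\end{proof}

\begin{corollary}
\label{cor:onto}
The map $\delta:H_p(G;C_q)\to H_p(G;Z_{q-1})$ is surjective for $q\geq 1$ and $p+q\leq 2n$.
\end{corollary}

\begin{proof}
We use induction on $p$. The case $p=0$ is clear from (\ref{eqn:les}).
For $p\geq1$, the map $\delta:H_{p-1}(G;C_{q+1})\to H_{p-1}(G;Z_q)$ is surjective by the induction hypothesis.
Since $q+1\leq 2n$, Proposition \ref{prop:exact} shows that $\iota$ is injective on $H_{p-1}(G;Z_q)$.
Now apply (\ref{eqn:les}).
\end{proof}

\begin{theorem}
\label{thm:stability}
Let $R$ be a commutative local ring with infinite residue field, and let $n\geq 1$.
The inclusions of $\Sp_{2n-2}(R)$ and of $\Sp_{2n-1}(R)$ into $\Sp_{2n}(R)$ induce surjections on $H_p$ for $p\leq 2n-1$ and isomorphisms for $p\leq 2n-2$.
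\end{theorem}

\begin{proof}
The two subgroups are $G_2$ and $G_1$.
Under (\ref{eqn:shapiro}), the map $\delta:H_p(G;C_1)\to H_p(G)$ sends $\alpha\otimes A$ to $\eps\alpha$.
So $H_p(G_1)\to H_p(G)$ is surjective for $p\leq 2n-1$, by Corollary \ref{cor:onto} with $q=1$.
Proposition \ref{prop:key} with $k=0$ says that $\eps\alpha=\eps\rho_*\alpha$ in $H_p(G)$.
Hence $H_p(G_2)\to H_p(G)$ is surjective too.

Let $p\leq 2n-2$.
By (\ref{eqn:les}) and Corollary \ref{cor:onto} with $q=2$, the sequence $H_p(G;C_2)\to H_p(G;C_1)\to H_p(G)$ is exact.
By Lemma \ref{lem:sigma}, the isomorphisms (\ref{eqn:shapiro}) identify it with
$$H_p(G_2)\otimes S_2\stackrel{\eps\otimes d}{\longrightarrow}H_p(G_1)\otimes S_1\stackrel{\delta}{\longrightarrow}H_p(G).$$
Suppose that $\alpha\in H_p(G_1)$ vanishes in $H_p(G)$, and pick any $A\in\Skew_1^+$.
Then $\alpha\otimes A$ lies in the image of $\eps\otimes d$, and so it is killed by $1\otimes d$.
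But $(1\otimes d)(\alpha\otimes A)=\alpha$ in $H_p(G_1)\otimes S_0=H_p(G_1)$, and therefore $\alpha=0$.
Thus $H_p(G_1)\to H_p(G)$ is injective.
So is $H_p(G_2)\to H_p(G)$, because $G_2$ is a retract of $G_1$.
\end{proof}

For $p=3$, the theorem gives surjectivity when $n=2$ and bijectivity when $n\geq 3$.
This proves Theorem \ref{thm:introH3}.

\end{document}
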